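\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}

\def\HH{\mathbb{H}^2}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\Del{\mathcal{D}}
\def\Vor{\mathcal{V}}

\begin{document}

\title{Coloring Voronoi maps in the hyperbolic plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study proper colorings of the Poisson--Voronoi map of the hyperbolic plane that respect its isometries.
Angel, Benjamini, Gurel-Gurevich, Meyerovitch and Peled asked whether such a coloring, deterministic or randomized,
can use a number of colors that does not depend on the intensity $\lambda$.
We answer both questions.
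For deterministic colorings the answer is negative: the least number of colors has order $1/(\lambda\log(1/\lambda))$ as $\lambda\to0$.
For randomized colorings it is positive: six colors suffice at every intensity.

keywords: Poisson--Voronoi map, Delaunay graph, equivariant coloring, hyperbolic plane
\end{abstract}

\section{Introduction}
\label{sec:intro}

How many colors does a random planar map need, if the rule that colors it may not single out any location or direction?
We begin with the definitions that make this question precise.

Let $\HH$ be the hyperbolic plane of curvature $-1$, and let $\omega$ be a Poisson point process in $\HH$ with $\lambda$ points per unit area.
The points of $\omega$ are called \emph{nuclei}.
The \emph{cell} of a nucleus consists of the points of $\HH$ for which it is a nearest nucleus, and the cells form the \emph{Poisson--Voronoi map}.
Two nuclei are adjacent in the \emph{Delaunay graph} $\Del$ if their cells have a common side.
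A coloring of the nuclei is \emph{proper} if adjacent nuclei get distinct colors.

A \emph{deterministic $k$-coloring} (also called a \emph{factor} coloring) is a measurable rule that gives each $x\in\omega$ a color $F(\omega,x)\in[k]:=\{1,\ldots,k\}$,
such that $F(g\omega,gx)=F(\omega,x)$ for every isometry $g$, and the coloring is almost surely proper.
We write $\chi(\lambda)$ for the least $k$ for which such a rule exists.
A \emph{randomized $k$-coloring} is a random proper coloring of the nuclei with $k$ colors whose joint law with $\omega$ is invariant under isometries.
It may use randomness beyond that of $\omega$.

These notions were studied in the Euclidean plane by Angel, Benjamini, Gurel-Gurevich, Meyerovitch and Peled~\cite{ABGMP}.
There the intensity is irrelevant, by scaling, and averaging over large regions turns the Four Color Theorem~\cite{AH} into a randomized $4$-coloring.
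Angel et al.\ constructed a deterministic $6$-coloring, and Tim\'ar~\cite{Timar} constructed a deterministic $5$-coloring.

In the hyperbolic plane the averaging argument fails, because the isometry group is not amenable.
Moreover, by the Gauss--Bonnet formula a cell has $6+3/(\pi\lambda)$ sides on average.
Angel et al.\ remark that their deterministic construction can be adapted to $\HH$, but with a number of colors that diverges as $\lambda\to0$.
They asked whether this can be avoided.

\begin{problem}[\cite{ABGMP}]\label{prob:main}
Is there an integer $k$ such that, for every $\lambda>0$, the Poisson--Voronoi map of $\HH$ has
\begin{enumerate}[label=(\roman*)]
\item a deterministic $k$-coloring?
\item a randomized $k$-coloring?
\end{enumerate}
\end{problem}

The closest results that we know of concern the $d$-regular tree.
Lyons and Nazarov~\cite{LN} observed that an equivariant rule that colors this tree from independent vertex labels needs $\Omega(d/\log d)$ colors.
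The reason is that such a rule can be imitated on a random regular graph, whose independent sets are small~\cite{Bol}.
Bernshteyn~\cite{Ber19,Ber23} proved upper bounds of the same order for measurable colorings of triangle-free graphs.
Neither result applies directly to $\Del$.
This graph is a triangulation with unbounded degrees, and the randomness that a rule may use is the same randomness that determines the edges.

Our main result gives a negative answer to Problem~\ref{prob:main}(i), and determines the number of colors up to a constant factor.

\begin{theorem}\label{thm:det}
There are absolute constants $c,C,\lambda_0>0$ such that for every $0<\lambda<\lambda_0$,
\[
\frac{c}{\lambda\log(1/\lambda)}\;\le\;\chi(\lambda)\;\le\;\frac{C}{\lambda\log(1/\lambda)}.
\]
\end{theorem}

Thus, although the map is $4$-colorable, a deterministic rule needs as many colors, up to a constant factor, as on a regular tree of the same mean degree.
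For the lower bound we imitate the rule on a surface glued at random from ideal triangles, a variant of the model of Brooks and Makover~\cite{BM}.
The main step is to find a positive fraction of the sides that can be reglued in any way without changing which nuclei are close to each of them.
Gluing these sides creates Delaunay edges that behave like the edges of a random graph.

Problem~\ref{prob:main}(ii) has the opposite answer. We deduce this from Seymour's $6$-flow theorem~\cite{Sey}.

\begin{theorem}\label{thm:rand}
For every $\lambda>0$ the Poisson--Voronoi map of $\HH$ has a randomized $6$-coloring.
\end{theorem}

Section~\ref{sec:prelim} collects the geometric facts and the known theorems that we use.
Theorems~\ref{thm:det} and~\ref{thm:rand} are proved in Section~\ref{sec:bounds}, and Section~\ref{sec:discussion} lists questions that remain open.

\section{Preliminaries}
\label{sec:prelim}

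We write $d(x,y)$ for hyperbolic distance and $B(x,r)$ for the closed disk with center $x$ and radius $r$. Its area is $2\pi(\cosh r-1)$.
For a disk $D$, the disk $tD$ has the same center and $t$ times the radius.
Logarithms are natural.
If $W$ is a binomial or a Poisson random variable, then $\E e^{W}\le e^{(e-1)\E W}$, and hence
\begin{equation}\label{eq:tail}
\Pr(W>2\,\E W+t)\le e^{-t}\qquad(t\ge0).
\end{equation}

\subsection{Voronoi maps and Delaunay graphs}

The following standard facts hold almost surely; see~\cite{BS} for background.
The distances between pairs of nuclei are distinct.
The cells are bounded convex polygons, and each bounded set meets finitely many of them.
Their corners and sides form a connected cubic plane graph $\Vor$, whose vertices have finite intensity.
Its dual is $\Del$, and drawing the edges of $\Del$ as geodesic segments creates no crossings.
Two nuclei are adjacent exactly when they lie on the boundary of a closed disk that contains no other nucleus.

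\begin{lemma}\label{lem:two}
If a closed disk contains exactly two nuclei, then they are adjacent.
\end{lemma}

\begin{proof}
Decrease the radius until one of the two nuclei is on the boundary.
Then shrink the disk, keeping it internally tangent at that nucleus, until the other one is on the boundary too.
\end{proof}

\begin{lemma}\label{lem:sector}
Let $x,y$ be adjacent nuclei with $d(x,y)\ge j\ge2$.
Consider the two sectors of $B(x,j-1)$ of angle $e^{-j/2}$ that border the ray $xy$, one on each side of it.
At least one of them has no nucleus in its interior.
\end{lemma}

\begin{proof}
Let $D$ be the disk with diameter $xy$.
Every disk with $x$ and $y$ on its boundary contains one of the two halves into which $xy$ cuts $D$.
(Put the center of $D$ at the origin of the Poincar\'e disk, where this becomes a Euclidean fact.)
So one of the halves has no nucleus in its interior, and it suffices to show that both sectors lie in $D$.

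Consider a point at distance $u>0$ from $x$, at angle $\theta$ from the ray $xy$.
By the law of cosines it lies in $D$ if and only if $\tanh(u/2)\le\tanh(d(x,y)/2)\cos\theta$.
For $u\le j-1$ and $\theta\le e^{-j/2}$ this holds because
\[
\tanh\frac j2-\tanh\frac{j-1}2=\frac{2(e^j-e^{j-1})}{(e^j+1)(e^{j-1}+1)}\ge\frac{e^{-j}}2\ge1-\cos\theta. \qedhere
\]
\end{proof}

\subsection{The tiling by ideal triangles}
\label{subsec:tiling}

In the upper half-plane model, let $T$ be the ideal triangle with vertices $0,1,\infty$. Its area is $\pi$.
The \emph{midpoint} of a side of an ideal triangle is the foot of the perpendicular from the opposite vertex.
The midpoints of the sides of $T$ are $o:=i$, $1+i$ and $(1+i)/2$.
Let $\sigma_1,\sigma_2,\sigma_3$ be the half-turns about these three points, in this order.
They generate a group $\Gamma\cong\Z_2*\Z_2*\Z_2$, so each element of $\Gamma$ is a unique \emph{reduced word}, that is, a word in the $\sigma_j$ with no two consecutive letters equal.
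The \emph{tiles} $gT$, $g\in\Gamma$, form the Farey tiling of $\HH$.
The neighbors of $gT$ are the three tiles $g\sigma_jT$, the adjacency graph of the tiles is a tree, and every disk meets finitely many tiles.

Let $H:=\{\mathrm{Re}\,z>0\}$ and $H':=\sigma_1H=\{\mathrm{Re}\,z<0\}$.
The interior of $gT$ lies in $H'$ if the reduced word $g$ begins with $\sigma_1$, and in $H$ otherwise.

Suppose that $\lambda\le1/5$. Define $r$ by $\cosh r=1/(\pi\lambda)$, so that $\cosh r>3/2$, and put $B:=B(o,r)$.
Let $\Sigma\subset B\cap H$ be the set of points $x$ such that
\[
\tfrac23\cosh r<\cosh d(o,x)\le\cosh r
\]
and the segment $ox$ makes an angle of at most $\pi/3$ with the rightward horizontal direction at $o$. Then
\begin{equation}\label{eq:areas}
\lambda\cdot\mathrm{area}(B\cap H)<1\qquad\text{and}\qquad\lambda\cdot\mathrm{area}(\Sigma)=\tfrac29 .
\end{equation}

\begin{lemma}\label{lem:far}
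Let $x\in H$, and suppose that $x\in\Sigma$ or $x\notin B$.
If $m\neq o$ is the midpoint of a side of a tile whose interior lies in $H'$, then $d(x,m)>r$.
\end{lemma}

\begin{proof}
Suppose that a side $s$ of a tile separates $x$ from the interior of that tile, and let $s'$ be another side of the same tile.
The axis of symmetry of the tile that exchanges $s$ and $s'$ is the perpendicular bisector of their midpoints, and it does not cross $s$.
Hence $x$ is at least as far from the midpoint of $s'$ as from that of $s$.
Therefore, along a path of tiles that leads from $\sigma_1T$ deeper into $H'$, the distances from $x$ to the midpoints of the sides crossed do not decrease.
So we may assume that $m$ is one of $-1+i$ and $(-1+i)/2$, the two midpoints of $\sigma_1T$ other than $o$.

If $x\notin B$, the same observation gives $d(x,m)\ge d(x,o)>r$.
Let $x\in\Sigma$.
We have $\cosh d(o,m)=3/2$, and $om$ makes the angle $\arctan(1/2)<\pi/6$ with the leftward horizontal direction at $o$.
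Thus $\angle xom>\pi/2$, and the law of cosines gives $\cosh d(x,m)\ge\frac32\cosh d(o,x)>\cosh r$.
\end{proof}

\subsection{Measurable colorings and flows}
\label{subsec:tools}

A \emph{Borel graph} is a graph on a standard Borel space whose edge set is Borel.
In the next theorem, (a) is due to Kechris, Solecki and Todorcevic~\cite{KST}.
Parts (b) and (c) are weak forms of two theorems of Bernshteyn~\cite{Ber23}: the measurable symmetric Lov\'asz Local Lemma, and a measurable version of Johansson's bound for triangle-free graphs.

\begin{theorem}[\cite{Ber23,KST}]\label{thm:meas}
There are absolute constants $a,K\in\mathbb{N}$ with the following property.
Let $G$ be a Borel graph of maximum degree at most $\Delta$, where $\Delta\ge2$, and fix a Borel probability measure on its vertex set.
\begin{enumerate}[label=(\alph*)]
\item $G$ has a Borel proper coloring with $\Delta+1$ colors.
\item Suppose that for each vertex, in a Borel way, a fraction of at most $\Delta^{-a}$ of the maps from its closed neighborhood to $[t]$ is declared forbidden.
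Then there is a measurable map $V(G)\to[t]$ with no forbidden restriction.
\item If $G$ is triangle-free, then it has a measurable proper coloring with at most $K\Delta/\log\Delta$ colors.
\end{enumerate}
\end{theorem}

This applies to every subgraph of $\Del$ of bounded degree that is a measurable and equivariant function of $\omega$.
Indeed, take as vertices the isometry classes of pairs $(\omega,x)$, where $x\in\omega$ and all distances in $\omega$ are distinct, with the Palm measure.
Join $(\omega,x)$ to $(\omega,y)$ when $xy$ is an edge of the subgraph.
A measurable coloring of this Borel graph is an equivariant rule for coloring the subgraph.
Null sets do not matter, since by the Mecke formula almost surely no nucleus has its pair in a given null set.

Let $A$ be an abelian group. An \emph{$A$-flow} gives each oriented edge of a graph a value in $A$, which changes sign when the edge is reversed,
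so that the values leaving each vertex sum to zero.
We use Seymour's theorem in the following form, stated and proved by DeVos and Nurse.

\begin{theorem}[\cite{DN,Sey}]\label{thm:flow}
Let $u$ be a vertex of a finite $2$-edge-connected multigraph.
There is a nowhere-zero $(\Z_2\times\Z_3)$-flow whose $\Z_2$-coordinate vanishes on all edges at $u$.
\end{theorem}

\section{Bounds on the number of colors}
\label{sec:bounds}

The lower bound in Theorem~\ref{thm:det} follows from an explicit inequality.

\begin{theorem}\label{thm:lower}
If $\lambda\le1/5$ and a deterministic $k$-coloring exists, then $k\log k\ge10^{-6}/\lambda$.
\end{theorem}

For the upper bound we treat two kinds of nuclei separately.
Put $L:=\log(1/\lambda)$ and $\Delta:=\lceil C_0/\lambda\rceil$, where $C_0\ge1$ is an absolute constant chosen in Proposition~\ref{prop:crowded}.

\begin{definition}[Ordinary and exceptional nuclei]
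A nucleus is \emph{ordinary} if it has at most $\Delta$ neighbors in $\Del$ and all of them are within distance $3L$ of it.
Otherwise it is \emph{exceptional}.
\end{definition}

\begin{lemma}\label{lem:ordinary}
For small $\lambda$, the subgraph of $\Del$ induced by the ordinary nuclei has a deterministic coloring with $O(\Delta/\log\Delta)$ colors.
\end{lemma}

\begin{lemma}\label{lem:exceptional}
For small $\lambda$, almost surely every component of the subgraph of $\Del$ induced by the exceptional nuclei is finite.
\end{lemma}

An equivariant subgraph of $\Del$ with finite components has a deterministic $4$-coloring.
To get one, order the nuclei of each component lexicographically by their distances to their nearest and second nearest nuclei,
and take the first proper $4$-coloring of the component in this order.
Hence the two lemmas give $\chi(\lambda)\le4+O(\Delta/\log\Delta)$, which is the upper bound in Theorem~\ref{thm:det}.

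The next three subsections prove Theorem~\ref{thm:lower} and the two lemmas. The last one proves Theorem~\ref{thm:rand}.

\subsection{Proof of Theorem~\ref{thm:lower}}

We use the notation of Section~\ref{subsec:tiling}.
Suppose that $F$ is a deterministic $k$-coloring and that $\lambda k\log k<10^{-6}$.
The numbers $\lambda$ and $k$ stay fixed, while an even integer $N$ tends to infinity.

\paragraph*{The finite model.}
Let $\pi_1,\pi_2,\pi_3$ be uniformly random perfect matchings of $[N]$.
For each \emph{vertex} $v\in[N]$, let $\xi_v$ be a Poisson process of intensity $\lambda$ in the interior of $T$.
All these objects are independent.
Let $\Gamma$ act on $[N]$ from the right by $v\sigma_j:=\pi_j(v)$. Thus $vg$ is the end of the walk from $v$ that follows the letters of $g$.
Put
\[
X:=\{(v,z): v\in[N],\ z\in\xi_v\}\qquad\text{and}\qquad\omega_v:=\bigcup_{g\in\Gamma}g\,\xi_{vg}\subset\HH .
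\]
For $z\in\xi_{vg}$, we call $(vg,z)\in X$ the \emph{name} of the point $gz\in\omega_v$.
Then $\omega_{vg}=g^{-1}\omega_v$, and this identity preserves names.

For a finite set $S\subset\Gamma$, the vertices $vg$ with $g\in S$ are distinct with probability $1-o(1)$.
Given that they are distinct, $\omega_v$ has the law of $\omega$ on the tiles $gT$, $g\in S$.
Likewise, for two distinct starting vertices, all the $2|S|$ vertices are distinct with probability $1-o(1)$.
Computing two moments, we obtain the following.
\begin{itemize}
\item[($*$)] If an event $\mathcal{A}$ depends only on the points in finitely many tiles,
then the fraction of vertices $v$ with $\omega_v\in\mathcal{A}$ converges in probability to $\Pr(\omega\in\mathcal{A})$.
\end{itemize}

The \emph{view} of $v$ is the set $\omega_v\cap B\cap H$ together with the names of its points.
Call $v$ \emph{quiet} if its view is contained in $\Sigma$.
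Call it \emph{marked} if it is quiet and its view has exactly one point; in this case let $p(v)\in X$ be the name of that point.
Define
\[
U:=\{v: v\text{ and }\pi_1(v)\text{ are both quiet}\},\qquad M:=\{v\in U: v\text{ is marked}\}.
\]
The matching $\pi_1$ restricts to a perfect matching of $U$.

\begin{proposition}\label{prop:switch}
Replace the restriction of $\pi_1$ to $U$ by any perfect matching of $U$, and keep all other data.
Then no view changes. In particular $U$, $M$ and the map $p$ do not change.
\end{proposition}

\begin{proof}
Fix $v$ and a reduced word $g$ that does not begin with $\sigma_1$.
We compare the part of the view of $v$ that lies in $gT$ before and after the replacement.
Call a step of a walk \emph{special} if it follows the letter $\sigma_1$ from a vertex of $U$.
In both models a special step ends in $U$, and all other steps are the same in the two models.
So the walk from $v$ along $g$ has a special step either in both models or in neither.
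If it has none, then it ends at the same vertex in both, and the named points in $gT$ agree.

Suppose that it has one. We show that, in either model, no point of $\omega_v\cap gT$ is in $B$.
Fix one of the models, and write $g=h\sigma_1h'$, where the displayed $\sigma_1$ is the last special step.
Let $u\in U$ be the vertex reached by this step.
The walk from $u$ along $h'$ has no special step, so it is also a walk of the original model.
Since $h'$ does not begin with $\sigma_1$, every point of $\omega_v\cap gT$ has the form $h\sigma_1x$, where $x$ is a point of the \emph{original} set $\omega_u\cap H$.
As $u$ was quiet, $x\in\Sigma$ or $x\notin B$.

The word $h$ is not empty and does not end with $\sigma_1$.
Thus $\sigma_1h^{-1}$ is a reduced word of length at least two that begins with $\sigma_1$.
Hence $m:=\sigma_1h^{-1}o$ is the midpoint of a side of a tile in $H'$ other than $\sigma_1T$, and so $m\ne o$.
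By Lemma~\ref{lem:far}, $d(h\sigma_1x,o)=d(x,m)>r$.
\end{proof}

Given a map $\varphi:X\to[k]$, call an edge $uv$ of $\pi_1$ a \emph{conflict} if $u$ and $v$ are marked and $\varphi(p(u))=\varphi(p(v))$.
Put $\beta:=1/27$ and $\varepsilon:=\beta^2/(32k)$.

\begin{proposition}\label{prop:conflicts}
With probability $1-o(1)$, every map $\varphi:X\to[k]$ has more than $\varepsilon N$ conflicts.
\end{proposition}

\begin{proof}
Since $\sigma_1B=B$, the points in the view of $\pi_1(v)$ are the images under $\sigma_1$ of the points of $\omega_v\cap B\cap H'$.
So $v\in M$ if and only if $\omega_v$ has exactly one point in $\Sigma$ and no point in $B\setminus(\Sigma\cup\sigma_1\Sigma)$.
By~\eqref{eq:areas}, for $\omega$ this has probability more than $\frac29e^{-1}\cdot e^{-7/9}>\beta$.
Also, $|X|$ is Poisson with mean $\pi\lambda N$.
Using ($*$), with probability $1-o(1)$ we have
\begin{equation}\label{eq:typical}
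|M|\ge\beta N\qquad\text{and}\qquad|X|\le4\lambda N .
\end{equation}

Condition on all the $\xi_v$, on $\pi_2$ and $\pi_3$, on the set $U$, and on $\pi_1$ outside $U$.
By Proposition~\ref{prop:switch}, these data determine $M$ and $p$, and every perfect matching of $U$ is consistent with them.
Therefore the restriction of $\pi_1$ to $U$ is conditionally uniform.
Assume that~\eqref{eq:typical} holds, and fix $\varphi$.
It splits $M$ into $k$ classes according to the value of $\varphi(p(v))$.

Reveal $\lceil\beta N/4\rceil$ edges of the matching of $U$, one at a time.
At each step, choose a class with the most unmatched vertices, and reveal the partner of one of these vertices.
Before each step, more than $\beta N/2$ vertices of $M$ are unmatched.
So, whatever happened earlier, the step reveals a conflict with probability at least
\[
\frac{\beta N/(2k)-1}{N}\ge\frac{\beta}{4k}
\]
when $N$ is large.
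Thus the number of conflicts stochastically dominates a binomial variable with mean at least $2\varepsilon N$.
By Chernoff's bound, the probability that it is at most $\varepsilon N$ is at most $e^{-\varepsilon N/4}$.

There are at most $k^{4\lambda N}$ maps $\varphi$.
Since $\lambda k\log k<10^{-6}<\beta^2/512$, we have $4\lambda\log k<\varepsilon/4$, and the union bound completes the proof.
\end{proof}

\paragraph*{Imitating the rule.}
Let $\Phi(\omega)$ be the coloring of $\omega\cap T$ given by $F$.
By equivariance, $F$ colors the nuclei in $gT$ according to $\Phi(g^{-1}\omega)$.
If we list the points of $\omega\cap T$ in lexicographic order, then $\Phi$ takes countably many values.
Hence for every $\delta>0$ there is a measurable coloring $\Psi(\omega)$ of $\omega\cap T$ with colors from $[k]$ that depends only on the points in finitely many tiles,
such that $\Pr(\Psi(\omega)\ne\Phi(\omega))\le\delta$.
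Take $\delta:=\varepsilon/b$, where $b$ is the number of tiles that meet $B$.

Color the nuclei in each tile $gT$ according to $\Psi(g^{-1}\omega)$.
Let $\mathcal{A}$ be the event that $B$ contains exactly two nuclei and that they get the same color.
This event depends on finitely many tiles.
By Lemma~\ref{lem:two}, $F$ gives these two nuclei distinct colors almost surely.
So on $\mathcal{A}$ the two colorings differ in a tile that meets $B$, and $\Pr(\omega\in\mathcal{A})\le b\delta=\varepsilon$.

In the finite model, let $\varphi(v,z)$ be the color of $z$ in $\Psi(\omega_v)$.
If $uv$ is a conflict of $\varphi$, then $\omega_v\cap B$ consists of exactly two points, named $p(v)$ and $p(u)$, and so $\omega_v\in\mathcal{A}$. Likewise $\omega_u\in\mathcal{A}$.
By Proposition~\ref{prop:conflicts}, with probability $1-o(1)$ more than $2\varepsilon N$ vertices $v$ satisfy $\omega_v\in\mathcal{A}$.
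This contradicts ($*$), and proves Theorem~\ref{thm:lower}.\hfill$\qed$

\subsection{Coloring the ordinary nuclei}

Here we prove Lemma~\ref{lem:ordinary}.
Let $G_1$ be the plane graph induced by the ordinary nuclei, drawn with geodesic edges.
Call a vertex of $G_1$ \emph{enclosed} if it lies strictly inside a $3$-cycle of $G_1$.

Let $x$ be enclosed. The edges of $G_1$ have length at most $3L$, so only finitely many $3$-cycles enclose $x$.
Choose one whose triangle $Q$ is maximal under inclusion.
No corner of $Q$ is enclosed.
Indeed, if a corner lay strictly inside another triangle $Q'$ of $G_1$, then the other two corners would lie in $Q'$ by planarity, and $Q\subsetneq Q'$ by convexity.
It follows that a path of enclosed vertices that starts at $x$ stays inside $Q$.
So the enclosed vertices induce finite components, and we color them with four colors that are used nowhere else.

Let $G_2$ be obtained from $G_1$ by deleting the enclosed vertices.
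Every edge of $G_2$ lies in at most two triangles, because if two triangles lie on the same side of a common edge, then one encloses the apex of the other.
Hence each neighborhood in $G_2$ induces a graph with at most $\Delta$ vertices and maximum degree at most two.

Following an idea of Alon, Krivelevich and Sudakov~\cite{AKS}, we split $G_2$ into triangle-free parts.
Put $t:=\lceil\Delta^{3/4}\rceil$ and $q:=2a+2$, where $a$ is the constant of Theorem~\ref{thm:meas}.
Declare a map from the closed neighborhood of $v$ to $[t]$ forbidden if
\begin{itemize}
\item more than $3\Delta^{1/4}$ neighbors of $v$ get the same value as $v$, or
\item the map is constant on at least $3q$ triangles that contain $v$.
\end{itemize}
For a uniformly random map, the first event has probability at most $e^{-\Delta^{1/4}}$ by~\eqref{eq:tail}.
In the second event, the neighborhood of $v$ contains $q$ disjoint edges all of whose ends get the same value as $v$.
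The neighborhood has at most $\Delta$ edges, so this has probability at most $\Delta^qt^{-2q}\le\Delta^{-a-1}$.
For small $\lambda$ the sum of the two probabilities is at most $\Delta^{-a}$.
By Theorem~\ref{thm:meas}(b) there is an equivariant map $f_1:V(G_2)\to[t]$ with no forbidden restriction.

The edges of the triangles on which $f_1$ is constant form a graph of maximum degree less than $6q$.
Let $f_2$ be an equivariant proper $6q$-coloring of this graph, given by Theorem~\ref{thm:meas}(a).
The edges of $G_2$ whose ends agree in both $f_1$ and $f_2$ form a triangle-free graph of maximum degree at most $3\Delta^{1/4}$.
By Theorem~\ref{thm:meas}(c) this graph has an equivariant proper coloring $f_3$ with $O(\Delta^{1/4}/\log\Delta)$ colors.
The triple $(f_1,f_2,f_3)$ is a proper coloring of $G_2$ with $t\cdot6q\cdot O(\Delta^{1/4}/\log\Delta)=O(\Delta/\log\Delta)$ colors.\hfill$\qed$

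\subsection{Exceptional nuclei form finite components}

Here we prove Lemma~\ref{lem:exceptional}. Throughout, $\lambda$ is small, so $L$ is large.
We first bound the degree of a nucleus $x$ by a quantity that depends only on nearby nuclei.

For each integer $j$ with $2\le j\le3L$, divide the plane into $n_j:=\lceil4\pi e^{j/2}\rceil$ equal wedges with apex $x$, starting from the upward vertical direction.
Call such a wedge \emph{empty} if its interior has no nucleus within distance $j-1$ of $x$.
Let $Y_j$ be the number of nuclei $y$ with $j<d(x,y)\le j+1$ that lie in a wedge next to an empty one.
Let $Y_1$ be the number of nuclei other than $x$ in $B(x,2)$, and put $Y(x):=\sum_jY_j$.

A wedge has angle at most $e^{-j/2}/2$.
So by Lemma~\ref{lem:sector}, every neighbor of $x$ within distance $3L$ is counted by $Y(x)$.
Moreover, $Y(x)$ depends only on $\omega\cap B(x,3L+1)$.
Call $x$ \emph{crowded} if $Y(x)>\Delta$.

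\begin{proposition}\label{prop:crowded}
If $C_0$ is a large enough absolute constant, then for small $\lambda$ a given disk of radius $1$ contains a crowded nucleus with probability at most $e^{-L^2}$.
\end{proposition}

\begin{proof}
Add a nucleus at a fixed point $x$, and put $\mu_j:=\lambda e^{j/2}$.
Then $\mu_j\le\lambda^{-1/2}$ and $n_j\le14\mu_j/\lambda$.
There are absolute constants $c_1,c_2>0$ such that, in each of the $n_j$ wedges,
the expected number of nuclei within distance $j-1$ of $x$ is at least $c_1\mu_j$,
and the expected number at distance between $j$ and $j+1$ is at most $c_2\mu_j$.

The number $W_j$ of empty wedges is binomial with mean at most $n_je^{-c_1\mu_j}$.
Given $\omega\cap B(x,j-1)$, the variable $Y_j$ is Poisson with mean at most $2c_2\mu_jW_j$.
Apply~\eqref{eq:tail} with $t=L^2$ to $Y_1$ and to each $W_j$ and $Y_j$.
With probability at least $1-7Le^{-L^2}$ we get $Y_1\le1+L^2$ and
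\[
Y_j\le4c_2\mu_j\bigl(2n_je^{-c_1\mu_j}+L^2\bigr)+L^2\qquad(2\le j\le3L).
\]
In that case
\[
Y(x)\le\frac{112c_2}{\lambda}\sum_j\mu_j^2e^{-c_1\mu_j}+O(L^3\lambda^{-1/2}).
\]
The numbers $\mu_j$ form a geometric progression with ratio $\sqrt e$, so the sum is bounded by an absolute constant.
Thus $Y(x)\le C_0/\lambda$ for a suitable $C_0$.
By the Mecke formula, the expected number of crowded nuclei in a disk of radius $1$ is $O(\lambda Le^{-L^2})$, which is at most $e^{-L^2}$.
\end{proof}

Fix a maximal set $Z\subset\HH$ whose points are at mutual distance at least $1$.
Every point of $\HH$ is within distance $1$ of $Z$, and a disk of radius $\rho$ contains at most $C_1e^\rho$ points of $Z$, for an absolute constant $C_1$.
Let $z\in Z$ and let $s\ge1.4L$ be an integer.
Call the disk $B(z,s)$ \emph{flawed} if it contains no nucleus, or if $s=\lceil4L\rceil$ and $B(z,1)$ contains a crowded nucleus.

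Whether a disk is flawed depends only on the nuclei in it.
Since $\lambda\ge e^{-s/1.4}$, the disk contains no nucleus with probability at most $\exp(-e^{s/4})$.
Together with Proposition~\ref{prop:crowded} this gives
\begin{equation}\label{eq:flawed}
\Pr\bigl(B(z,s)\text{ is flawed}\bigr)\le e^{-s^2/20}.
\end{equation}

\begin{proposition}\label{prop:witness}
For every exceptional nucleus $x$ there is a flawed disk $D_x$ such that $4D_x$ contains $x$ and all its neighbors.
\end{proposition}

\begin{proof}
Let $\ell$ be the length of a longest edge at $x$.
If $\ell\le3L$, then $x$ is crowded, and we take $D_x:=B(z,\lceil4L\rceil)$ with $z\in Z$ within distance $1$ of $x$.
If $\ell>3L$, then $x$ is on the boundary of an open disk of radius $\ell/2$ that contains no nucleus.
Take $z\in Z$ within distance $1$ of its center, and $s:=\lfloor\ell/2\rfloor-2\ge1.4L$.
Then $D_x:=B(z,s)$ contains no nucleus, and $x$ and its neighbors are within distance $3\ell/2+1\le4s$ of $z$.
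\end{proof}

Let $\rho,R>0$, and suppose that a path $x_1,\ldots,x_n$ of exceptional nuclei satisfies $x_1\in B(o,\rho)$ and $d(x_1,x_n)\ge R$.
Consecutive disks $4D_{x_i}$ intersect.
Go through the disks $D_{x_i}$ in order of decreasing radius, and keep each one that is disjoint from those kept before.
Every $D_{x_i}$ meets a kept disk $D$ that is at least as large, and then $4D_{x_i}\subseteq6D$.
Hence there are pairwise disjoint flawed disks $D_1,\ldots,D_m$ such that $x_1\in6D_1$, $x_n\in6D_m$, and consecutive disks $6D_i$ intersect.
Their radii $s_i$ satisfy $12\sum_is_i\ge R$.

Given the radii, there are at most $C_1e^{\rho+6s_1}$ choices for the center of $D_1$, and then at most $C_1e^{6(s_i+s_{i+1})}$ choices for the center of $D_{i+1}$.
Disjoint disks are flawed independently.
Using~\eqref{eq:flawed} and the inequality $1\le\exp(\sum_is_i-R/12)$, we see that such a path exists with probability at most
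\[
e^{\rho-R/12}\sum_{m\ge1}\Bigl(\sum_{s\ge1.4L}C_1e^{13s-s^2/20}\Bigr)^m\le e^{\rho-R/12},
\]
since the inner sum is at most $1/2$ for large $L$.
An infinite component is unbounded.
Letting $R\to\infty$, we conclude that almost surely no infinite component meets $B(o,\rho)$.
As $\rho$ is arbitrary, Lemma~\ref{lem:exceptional} follows, and the proof of Theorem~\ref{thm:det} is complete.\hfill$\qed$

\subsection{Six colors suffice with additional randomness}

Here we prove Theorem~\ref{thm:rand}. Let $\lambda>0$ be arbitrary, and put $A:=\Z_2\times\Z_3$.
We construct a random nowhere-zero $A$-flow on the cubic graph $\Vor$ whose joint law with $\omega$ is invariant.

Fix $n\ge2$. We first choose a maximal family $\mathcal{P}$ of vertex-disjoint paths in $\Vor$, each with $n$ vertices.
This is done in rounds.
In each round, the paths that are still available get new independent uniform labels,
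and a path is added if its label is smaller than the labels of all other available paths that meet it.
Each path meets a bounded number of others, so almost surely no path stays available forever.
Thus $\mathcal{P}$ is maximal, and its law is invariant.

Delete the vertices of these paths.
The remaining components have maximum degree at most three and no path with $n$ vertices, so they are finite.
Define a function $f_n$ on the oriented edges of $\Vor$, changing sign under reversal, in three steps. All choices are independent.
\begin{enumerate}
\item For each remaining component, identify all the vertices outside it to one vertex $u$ and discard loops.
The resulting finite multigraph is $2$-edge-connected, because $\Vor$ is connected and each of its edges lies on a cycle.
Choose uniformly one of the flows given by Theorem~\ref{thm:flow}. This defines $f_n$ on all edges with an end in the component.
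\item Give each edge that has no value yet and is not an edge of a path of $\mathcal{P}$ one of the values $(0,1)$ and $(0,-1)$, uniformly.
\item Give all the edges of each path of $\mathcal{P}$ the $\Z_2$-coordinate $1$.
There are three ways to choose their $\Z_3$-coordinates so that this coordinate is conserved at every inner vertex of the path. Choose one uniformly.
\end{enumerate}
The function $f_n$ is nowhere zero.
At an inner vertex of a path the three $\Z_2$-coordinates are $1,1,0$.
So $f_n$ satisfies the flow condition everywhere, except possibly at the ends of the paths.
The law of $(\omega,f_n)$ is invariant under isometries and under the change $f_n\mapsto-f_n$.

Let each end of a path send mass $1/n$ to each vertex of that path.
By the mass-transport principle in $\HH$~\cite{BS}, the intensity of the ends is at most $2/n$ times the intensity of the vertices of $\Vor$.
Hence the probability that the flow condition fails somewhere in a given disk tends to zero as $n\to\infty$.

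Enumerate and orient the edges of $\Vor$ by some measurable rule, so that $f_n$ becomes a random element of the compact space $A^{\mathbb{N}}$.
By weak-$*$ compactness of the conditional probabilities given $\omega$, there are a subsequence and a pair $(\omega,f)$ such that
$\E[\phi(\omega)\psi(f_n)]\to\E[\phi(\omega)\psi(f)]$ for every bounded measurable $\phi$ and every $\psi$ that depends on finitely many coordinates.
A disk almost surely meets finitely many edges.
Therefore probabilities converge for every event that depends only on $\omega$ and on the values on the edges meeting a given disk.
These events determine the law, and isometries map them to events of the same kind.
So the law of $(\omega,f)$ is invariant under isometries and under $f\mapsto-f$, and $f$ is almost surely a nowhere-zero flow.

The plane is simply connected.
Hence there is an $A$-valued function on the cells such that, for every oriented edge $e$, the value to the left of $e$ minus the value to its right equals $f(e)$.
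This function is unique up to an additive constant. Choose one of the six possibilities uniformly.
It is a proper coloring, because $f$ is nowhere zero.
Its joint law with $\omega$ is invariant; for isometries that exchange left and right, this uses the symmetry $f\mapsto-f$.\hfill$\qed$

\section{Discussion}
\label{sec:discussion}

We do not claim that six is the least possible number in Theorem~\ref{thm:rand}. The natural remaining question is this one.

\begin{problem}
Does the Poisson--Voronoi map of $\HH$ have a randomized $4$-coloring for every $\lambda$?
\end{problem}

The analogous question for quasi-transitive planar graphs goes back to Lyons and Schramm; see~\cite{AL}.
By Theorem~\ref{thm:lower}, for small $\lambda$ such a coloring could not be a function of $\omega$.
Independent labels on the nuclei would not be enough either, since the proof of Theorem~\ref{thm:lower} is unchanged when the points of each $\xi_v$ carry such labels.

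Two questions about deterministic colorings are also left open.
The first is whether $\chi(\lambda)\,\lambda\log(1/\lambda)$ converges as $\lambda\to0$, and if so, to what limit.
For the second, note that a coloring of the nuclei is proper exactly when no disk with at least two nuclei is monochromatic.
One may require this only for disks with at least $m$ nuclei.
How does the least number of colors in a deterministic rule then depend on $m$ and $\lambda$?

\end{document}
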